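# Total Persistence of Samples from Arbitrary Measures: On a Conjecture of Adams et al.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adams et al. conjectured that Steele's law for minimal spanning trees extends to persistent homology: for $n$ independent points from any compactly supported nonsingular measure on $\mathbb R^d$, the total length of the bars of degree $i<d$ should be asymptotic to a constant times $n^{(d-1)/d}$. For the Čech filtration, we prove the conjecture when $d\le4$ and identify the limit. We disprove it in every degree $1\le i<d$ when $d\ge6$. Dimension five remains open. The main tool is a count of short bars: the largest possible number of bars per point with death-to-birth ratio at least $1+\varepsilon$ is $\varepsilon^{-d/2+\Theta(\sqrt d)}$. For the upper bound, we compare the distance function with a smoother function through a deformation of sublevel sets, in place of a sup-norm estimate.

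## Introduction

The length of a random minimal spanning tree obeys a law of large numbers that needs no regularity. Let $\mu$ be any compactly supported probability measure on $\mathbb R^d$, $d\ge2$, and let $g$ be the density of its absolutely continuous part. Steele (1988) proved that, for $0<\alpha<d$, the sum of the $\alpha$-th powers of the edge lengths, divided by $n^{1-\alpha/d}$, converges almost surely to a constant times $\int g^{1-\alpha/d}$.

The edges of this tree correspond to the bars of persistent homology in degree zero. Adams et al. (2020) used the growth of the total bar length in degree $i$ to define a fractal dimension of $\mu$. They conjectured that the total length is asymptotic to a constant times $n^{(d-1)/d}$ for all $0\le i<d$ whenever $\mu$ is *nonsingular*, meaning that $\int g>0$.

Existing results restrict the measure. Divol and Polonik (2019) proved the law for densities on a cube that are bounded above and away from zero, building on Hiraoka, Shirai and Trinh (2018) and Goel, Trinh and Tsunoda (2019). Schweinhart (2020) obtained growth rates for Ahlfors regular measures under a hypothesis on the number of bars. Arnal, Cohen-Steiner and Divol (2024) treated samples of submanifolds.

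For a general measure, the obstacle is the number of short bars. A set of $n$ points can have on the order of $n^{\min(i+1,\lceil d/2\rceil)}$ bars in degree $i$ (Edelsbrunner and Pach, 2024). Edelsbrunner, Kahle and Kanazawa (2024) showed that $O(n\varepsilon^{-di})$ of them can contain $[1,1+\varepsilon]$, and asked whether this bound or the known constructions can be improved. The digitization of Choudhary, Kerber and Raghvendra (2019) gives $O(n\varepsilon^{-d})$ at a single scale and $n\varepsilon^{-O(d)}$ over all scales. Like the bounds of Cohen-Steiner et al. (2010), these estimates use a grid of mesh $\varepsilon$ to resolve bars of length $\varepsilon$. They are too weak to control the sum of the lengths.

In nonparametric regression, Henneuse (2024) showed how to compare two filtrations whose functions are far apart in sup-norm. One pushes points along segments determined by a projection, and checks that the push respects the sublevel sets of both functions. We apply this idea to the squared distance function. It lets us resolve bars of length $\varepsilon$ on a grid of mesh $\sqrt\varepsilon$, on which only a small fraction of the vertices can create a bar.

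### Framework

**Total persistence.** Fix $d\ge2$ and a coefficient field. For a finite set $P\subset\mathbb R^d$, let $d_P$ be the distance to $P$. Let $\operatorname{dgm}_i(P)$ be the multiset of finite bars $[b,b')$ of degree $i$ of the sublevel filtration of $d_P$, and set
$$E^i_\alpha(P)=\sum_{[b,b')\in\operatorname{dgm}_i(P)}(b'-b)^\alpha .$$

**Statistical model.** We observe $\mathcal X_n=\{X_1,\dots,X_n\}$, where the $X_j$ are independent with compactly supported law $\mu$. As above, $g$ is the density of the absolutely continuous part of $\mu$.

**Exponents.** Let $K_d$ be the largest integer $K$ with $K(K+1)/2\le d-1$. Define
$$\overline\gamma_d=\frac12\min\left\{(d-1)\Big(1-\frac1{\lceil d/2\rceil}\Big),\ \frac{(d-1)^2}{d-1+K_d}\right\},$$
$$\underline\gamma_d=\frac{d+1-\lceil2\sqrt d\,\rceil}2,\qquad \alpha_d=\frac{2d\,\overline\gamma_d}{d+1+2\overline\gamma_d}.$$
Thus $\alpha_2=0$, $\alpha_3=3/5$ and $\alpha_4=12/13$. For large $d$,
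$$\underline\gamma_d=\tfrac d2-\sqrt d+O(1),\qquad\overline\gamma_d=\tfrac d2-\sqrt{d/2}+O(1),\qquad\alpha_d=\tfrac d2-\sqrt{d/8}+O(1).$$
Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $d$ and on the fixed exponents $\alpha$ and $\gamma$.

### Contribution

For the conjecture itself, where $\alpha=1$, our results are as follows.

**Theorem 2 (case $\alpha=1$).** *If $d\le4$ and $1\le i<d$, there is $c_{d,i,1}>0$ such that, for every $\mu$,*
$$n^{-(d-1)/d}E^i_1(\mathcal X_n)\longrightarrow c_{d,i,1}\int g^{(d-1)/d}\quad\text{almost surely.}$$

**Theorem 4 (case $\alpha=1$).** *If $d\ge6$ and $1\le i<d$, there is an absolutely continuous $\mu$ on $[0,1]^d$ such that $E^i_1(\mathcal X_n)\ge n^{1-o(1)}$ almost surely.*

So the dimension of Adams et al. equals $d$ for every nonsingular measure when $d\le4$, and can be infinite when $d\ge6$. We also disprove the Vietoris–Rips version of the conjecture for $3\le i<d$.

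For general weights, the law holds for all measures when $\alpha_d<\alpha<d$. It fails in some degree when $\alpha\le\underline\gamma_d$.

Theorems 1 and 3 address the question of Edelsbrunner, Kahle and Kanazawa. They place the optimal exponent of $1/\varepsilon$ between $\underline\gamma_d$ and $\overline\gamma_d$. This more than halves the exponent $d$ above and determines its leading term.

Section 1 collects the topological facts we use. Section 2 proves Theorems 1 and 2, and Section 3 proves Theorems 3 and 4. The lemmas are proved in Appendix A.

## 1 Topological background

We refer to Edelsbrunner and Harer (2010) for the basic notions.

### 1.1 Čech filtrations

By the nerve theorem, $\operatorname{dgm}_i(P)$ is also the diagram of the Čech filtration. There, a subset $\sigma\subset P$ enters at the radius $r(\sigma)$ of its smallest enclosing ball. Bars of positive degree satisfy $0<b<b'\le\operatorname{diam}P$, and there are none in degree $i\ge d$.

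If $P$ splits into parts at mutual distance greater than $2t$, the bars dying by time $t$ are those of the parts. The vertices of a regular $(p+1)$-simplex of circumradius $\delta$ have a bar $[\theta_p\delta,\delta)$ in degree $p$, where $\theta_p=\sqrt{1-(p+1)^{-2}}$.

### 1.2 Stability

A persistence module is $q$-tame if its maps between distinct indices have finite rank. If two $q$-tame modules are $\varepsilon$-interleaved, their diagrams admit a partial matching that moves endpoints by at most $\varepsilon$ and matches every bar longer than $2\varepsilon$ (Chazal et al., 2016).

This applies to continuous functions on $\mathbb R^d$ that tend to $+\infty$ at infinity and differ by at most $\varepsilon$. In particular, it applies to finite sets at Hausdorff distance at most $\varepsilon$. For the Vietoris–Rips filtration, where $\sigma$ enters at its diameter, the latter statement holds with $2\varepsilon$ in place of $\varepsilon$ in the conclusion (Chazal, de Silva and Oudot, 2014).

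### 1.3 Piecewise linear functions

Consider a piecewise linear function with compact sublevel sets and distinct vertex values. The *lower link* of a vertex $v$ is the subcomplex of its link spanned by the vertices of smaller value. Bars are born only at vertex values. The number born at the value of $v$ is at most the sum of the reduced Betti numbers of its lower link.

## 2 Upper bounds

In this section, all bars have positive degree.

**Proof outline.**

- We replace $d_P^2$ by a function $F$ with the same diagram (Lemma 1) and a Lipschitz gradient (Lemma 2).
- On a grid of mesh $\delta$, we charge bars of length $\gtrsim\delta^2$ to vertices where $|\nabla F|\lesssim\delta$ (Lemma 3).
- We count these vertices (Lemma 4) and deduce Theorem 1.
- We show that bars away from the scale $n^{-1/d}$ contribute little, whatever the point set (Lemma 5). A local law for the other bars (Lemma 6) then gives Theorem 2.

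For a probability vector $\lambda$ on $P$, write $\bar\lambda=\sum_p\lambda_pp$. For $y\in\operatorname{conv}P$, $z\in\mathbb R^d$ and $\kappa\ge1$, set
$$\psi(y)=\min_{\bar\lambda=y}\sum_p\lambda_p|p-y|^2,\qquad F_\kappa(z)=\min_{y\in\operatorname{conv}P}\big(\psi(y)+\kappa|z-y|^2\big).$$
The function $\psi(y)+|y|^2=\min_{\bar\lambda=y}\sum_p\lambda_p|p|^2$ is continuous, convex and piecewise affine. For $\kappa>1$, the minimizer $\eta_\kappa(z)$ in the definition of $F_\kappa$ is therefore unique and continuous in $z$. Our deformation moves $z$ along the segment $[z,\eta_\kappa(z)]$.

**Lemma 1.** *For every $\kappa>1$, the functions $F_\kappa$ and $d_P^2$ have the same diagrams in positive degrees.*

The sublevel sets of $F_2$ are the skin bodies of Edelsbrunner (1999), who showed that they have the homotopy type of the corresponding unions of balls. We give a direct proof of the persistent statement, following Henneuse's scheme.

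From now on, write $F=F_2$, $\eta=\eta_2$ and $\xi(z)=2z-\eta(z)$. Let $S(x)$ be the set of points of $P$ nearest to $x$. The next lemma is an instance of the parametrization of Minty (1962).

**Lemma 2.** *The pair $(\xi(z),\eta(z))$ is the only pair $(x,y)$ with $x+y=2z$ and $y\in\operatorname{conv}S(x)$. Moreover,*
$$F(z)=d_P(\xi(z))^2-\tfrac12|\xi(z)-\eta(z)|^2,\qquad\nabla F=2(\xi-\eta).$$
*The map $\xi$ is $2$-Lipschitz and $\nabla F$ is $4$-Lipschitz.*

For $0<\delta\le1/(20d)$, define the set of nearly critical grid vertices
$$V_\delta=\{v\in\delta\mathbb Z^d:\ |\nabla F(v)|\le5d\delta,\ \ 1/2\le F(v)\le5\}.$$

**Lemma 3.** *The number of bars of $P$ with $1\le b<2$ and $b'-b\ge4d\delta^2$ is $\lesssim|V_\delta|$.*

For a cube $Q$ of side $r$, let $n_Q$ be the number of points of $P$ within distance $3r$ of $Q$.

**Lemma 4.** *For $\gamma>\overline\gamma_d$ and every unit cube $Q$,*
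$$|V_\delta\cap Q|\lesssim\min\{\delta^{-(d-1)},\ (n_Q-1)_+\,\delta^{-2\gamma}\}.$$

For $0<\varepsilon\le1$, let $N_P(r,\varepsilon)$ count the bars with $r\le b<2r$ and $b'-b\ge\varepsilon r$. Rescale by $1/r$ and take $\delta=\sqrt\varepsilon/(20d)$. Lemmas 3 and 4 give
$$N_P(r,\varepsilon)\lesssim\sum_Q\min\{\varepsilon^{-(d-1)/2},\ (n_Q-1)_+\,\varepsilon^{-\gamma}\},\tag{1}$$
where $Q$ ranges over the cubes of a grid of side $r$. The exponent $(d-1)/2$ also occurs in the theorem of Fu (1985) on critical values of distance functions.

**Theorem 1.** *Let $\gamma>\overline\gamma_d$ and $0<\varepsilon\le1$. Every set of $n$ points in $\mathbb R^d$ has $\lesssim n\varepsilon^{-\gamma}$ bars with $b'\ge(1+\varepsilon)b$.*

*Proof.* We sum over scales using nested nets, as in Sheehy (2013). Let $P_j=P$ for all sufficiently negative $j$. Let $P_{j+1}$ be a maximal subset of $P_j$ with pairwise distances greater than $2^{j+1}$. Then $P_j$ is within Hausdorff distance $2^{j+1}$ of $P$.

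Take an integer $L\asymp\log(2/\varepsilon)$ with $2^{1-L}\le\varepsilon/4$. Consider a bar of $P$ with $2^j\le b<2^{j+1}$ and $b'\ge(1+\varepsilon)b$. Stability matches it to a bar of $P_{j-L}$ born in $[2^{j-1},2^{j+2})$ and of length at least $\varepsilon2^{j-1}$. The number of such bars is therefore at most
$$\sum_{r\in\{2^{j-1},\,2^j,\,2^{j+1}\}}N_{P_{j-L}}(r,\varepsilon/4).$$

Fix an integer $L'$ with $2^{L'}\ge2(6+\sqrt d)$. For these values of $r$, the $3r$-neighborhood of a cube of side $r$ contains at most one point of $P_{j+L'}$. Hence $(n_Q-1)_+$, computed for $P_{j-L}$, is at most the number of points of $P_{j-L}\setminus P_{j+L'}$ in that neighborhood. The neighborhoods have bounded overlap, so (1) bounds the sum above by a constant times
$$\varepsilon^{-\gamma}\big(|P_{j-L}|-|P_{j+L'}|\big).$$
The sum over $j$ telescopes to at most $(L+L')n\varepsilon^{-\gamma}$. Since $\gamma>\overline\gamma_d$ was arbitrary, the logarithmic factor can be absorbed. ∎

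We now turn to random samples. For $T\ge1$, let
$$D_T=\{(b,b'):\ b\ge0,\ b'\le T,\ b'-b\ge1/T\}.$$

**Lemma 5.** *Let $\alpha_d<\alpha<d$. There is a function $\omega$, with $\omega(T)\to0$ as $T\to\infty$, such that the following holds. If $P$ has at most $M$ points and lies in a cube of volume $M$, the bars outside $D_T$ contribute at most $\omega(T)M$ to $E^i_\alpha(P)$.*

**Lemma 6.** *Let $\varphi$ be a Lipschitz function on $\{0\le b\le b'\}$ that vanishes outside some $D_T$. Put $\Phi(P)=\sum_{\operatorname{dgm}_i(P)}\varphi(b,b')$. For every $\zeta>0$, there is a bounded continuous function $\Lambda$ with $\Lambda(0)=0$ such that, for every $\mu$ supported in an axis-parallel cube of volume $w\ge1$,*
$$\limsup_n\Big|\,n^{-1}\Phi(n^{1/d}\mathcal X_n)-\int\Lambda(g)\Big|\le\zeta w\quad\text{almost surely.}$$

**Theorem 2.** *Let $1\le i<d$ and $\alpha_d<\alpha<d$. There is $c_{d,i,\alpha}\in(0,\infty)$ such that, for every compactly supported $\mu$,*
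$$n^{\alpha/d-1}E^i_\alpha(\mathcal X_n)\longrightarrow c_{d,i,\alpha}\int g^{1-\alpha/d}\quad\text{almost surely.}$$

*Proof.* The left side equals $n^{-1}E^i_\alpha(n^{1/d}\mathcal X_n)$. Choose a Lipschitz function $0\le\varphi\le(b'-b)^\alpha$ that equals $(b'-b)^\alpha$ on $D_T$ and vanishes outside $D_{2T}$. Apply Lemma 5 with $M=wn$ and $T$ large, and then Lemma 6. For every $\zeta>0$, we obtain a function $\Lambda_\zeta$, independent of $\mu$, such that
$$\limsup_n\Big|\,n^{\alpha/d-1}E^i_\alpha(\mathcal X_n)-\int\Lambda_\zeta(g)\Big|\le\zeta w\quad\text{almost surely.}\tag{2}$$
Letting $\zeta\to0$ along a sequence gives almost sure convergence to a finite deterministic limit $\mathcal L(\mu)$.

Let $c$ be this limit for the uniform law on the unit cube. By scaling, the uniform law on a cube of volume $1/u$ has limit $cu^{-\alpha/d}$. Applying (2) to that law, with $w=\max(1,1/u)$, gives
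$$|\Lambda_\zeta(u)-cu^{1-\alpha/d}|\le\zeta\max(u,1)\qquad(u>0).$$
For a general $\mu$, substitute $u=g(x)$ and integrate over the supporting cube. Together with (2), this yields
$$\Big|\mathcal L(\mu)-c\int g^{1-\alpha/d}\Big|\le\zeta(2w+1).$$
Letting $\zeta\to0$ identifies the limit.

It remains to show that $c>0$. Dilate the uniform sample by $n^{1/d}$, and consider $\asymp n$ disjoint cubes of side $10$ in its support. Each has probability $\gtrsim1$ of containing exactly $i+2$ sample points, one very near each vertex of a regular simplex of circumradius $1$ at its center. Each such cube contributes a bar of length $\gtrsim1$. The number of such cubes is at most $n$ and has mean $\gtrsim n$, so it is $\gtrsim n$ with probability bounded away from zero. Hence $c>0$. ∎

## 3 Lower bounds

Our examples lie on spheres in mutually orthogonal subspaces. Edelsbrunner and Pach (2024) use orthogonal circles. We vary the dimensions of the spheres to trade the number of bars against their length.

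For a finite subset $\sigma$ of the unit sphere, the minimax theorem gives
$$r(\sigma)^2=\max_\lambda\min_z\sum_p\lambda_p|p-z|^2=1-\operatorname{dist}(0,\operatorname{conv}\sigma)^2.$$
For sets in an open hemisphere, we may therefore index the Čech filtration by
$$\chi(\sigma)=\big(1-r(\sigma)^2\big)^{-1}=\operatorname{dist}(0,\operatorname{conv}\sigma)^{-2}.$$

**Lemma 7.** *Let $A$ and $B$ be finite subsets of open hemispheres of the unit spheres of two orthogonal subspaces, and index all bars by $\chi$. Each pair of finite bars $[s,s')$ of $A$ and $[t,t')$ of $B$, of degrees $p$ and $q$, contributes two bars to $A\cup B$:*
$$[s+t,\ s+t+\ell)\ \text{ in degree }p+q+1,\qquad[s'+t'-\ell,\ s'+t')\ \text{ in degree }p+q+2,$$
*where $\ell=\min(s'-s,\,t'-t)$.*

The set $A\cup B$ again lies in an open hemisphere, so the lemma can be iterated.

We use the following building block. Let $0\le p<a$ be integers, let $e\in S^a$, and let $\delta$ be small. Choose $M$ *sites* $u\in S^a$ with $\langle u,e\rangle\ge1/2$, at pairwise distance at least $10\delta$. This is possible for $M$ up to a small constant times $\delta^{-a}$. Around each site, place on $S^a$ the vertices of a regular $(p+1)$-simplex with circumradius $\delta$ and center $\sqrt{1-\delta^2}\,u$. Call the resulting set $A(a,p,M)$.

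This set has $M$ copies of the bar $[\theta_p\delta,\delta)$ in degree $p$. In the index $\chi$, these bars have length $\asymp\delta^2$ and endpoints in $[1,2]$.

**Theorem 3.** *Let $d\ge4$ and $i=\lfloor\sqrt d\rfloor-1$. For every small $\varepsilon$ and every $n\ge n_0(\varepsilon)$, some set of $n$ points in $\mathbb R^d$ has $\gtrsim n\varepsilon^{-\underline\gamma_d}$ bars of degree $i$ containing $[1,1+\varepsilon]$.*

*Proof.* Let $k=\lfloor\sqrt d\rfloor\ge2$. Split $\mathbb R^d$ into $k$ orthogonal subspaces of dimensions $a_j+1\in\{\lfloor d/k\rfloor,\lceil d/k\rceil\}$. In the $j$-th one, place $A(a_j,0,M_j)$ with $M_j\asymp\delta^{-a_j}$. The union has $n_0\asymp\delta^{1-\lceil d/k\rceil}$ points.

By Lemma 7, it has $\prod_jM_j\asymp\delta^{-(d-k)}$ copies of the $\chi$-bar $[k,k+\ell)$ in degree $k-1$, where $\ell\asymp\delta^2$. In terms of radii, this is a bar $[b,b')$ with $b^2=1-1/k$ and $b'-b\asymp\delta^2$.

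Checking the cases $d=k^2$, $k^2<d\le k^2+k$ and $k^2+k<d\le k^2+2k$ shows that $k+\lceil d/k\rceil=\lceil2\sqrt d\,\rceil$. So there are $\asymp n_0\delta^{-2\underline\gamma_d}$ such bars.

Take $\delta$ to be a large constant times $\sqrt\varepsilon$, and dilate by $1/b$. Then take $\lfloor n/n_0\rfloor$ distant translates and add isolated points to reach $n$. ∎

The same construction with $i+1$ spheres of dimension $a=\lfloor d/(i+1)\rfloor-1\ge1$ gives $n$ points with $\gtrsim n^{i+1}$ bars of relative length $\asymp n^{-2/a}$. When $d\ge3(i+1)$, this exceeds the persistence $n^{-2}$ of the Edelsbrunner–Pach construction. Edelsbrunner, Kahle and Kanazawa asked whether such an improvement is possible.

To reach degree $d-1$, we add one point off the sphere.

**Lemma 8.** *Let $d\ge6$. Take $A=A(2,1,M)\subset\mathbb R^3$ and $B=A(d-4,d-5,M)\subset\mathbb R^{d-3}$ in orthogonal subspaces, built around unit vectors $e_1$ and $e_2$. Let $o=-\delta(e_1+e_2)$. For small $\delta$, the set $A\cup B\cup\{o\}$ has at least $M^2$ bars of degree $d-1$ and length $\gtrsim\delta^2$.*

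**Theorem 4.** *Consider one of the following cases:*

1. *the Čech filtration, with $d\ge6$, $1\le i<d$ and $0<\alpha\le1$;*
2. *the Čech filtration, with $d\ge4$, $i=\lfloor\sqrt d\rfloor-1$ and $0<\alpha\le\underline\gamma_d$;*
3. *the Vietoris–Rips filtration, with $3\le i<d$ and $0<\alpha\le1$.*

*There is an absolutely continuous probability measure on $[0,1]^d$ such that, almost surely, for all large $n$,*
$$E^i_\alpha(\mathcal X_n)\gtrsim n/(\log n)^{4+2\alpha}.$$

*Proof.* We first construct, for all small $\delta$, a set $P_\delta$ in the ball of radius $2$ with $N_\delta$ bars of degree $i$ and length $\gtrsim\delta^2$, such that
$$|P_\delta|\asymp\delta^{-a}\ \text{ for some }a>0,\qquad N_\delta\,\delta^{2\alpha}\gtrsim|P_\delta|.\tag{3}$$

In case 2, take the set of $n_0$ points from the proof of Theorem 3, before dilation. In the other cases, let $M\asymp\delta^{-2}$. It suffices to find $\asymp M$ points with $\gtrsim M^2$ such bars.

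In case 1, Lemma 8 handles $i=d-1$. For $i\le d-2$, choose $p\in\{0,1\}$ and $0\le q\le d-5$ with $i\in\{p+q+1,\,p+q+2\}$. Then apply Lemma 7 to $A(2,p,M)$ and $A(d-4,q,M)$.

In case 3, we use a join, as in Goff (2011). Let $e_1,\dots,e_d$ be the standard basis. For $j=1,2$, take a $\delta$-separated set $G_j\subset e_j^\perp$ of $M$ points of norm at most $1/10$, and let $A_j=(G_j+e_j)\cup(G_j-e_j)$. For $3\le j\le i-1$, let $A_j=\{\pm1.1\,e_j\}$. Set $P_\delta=\bigcup_jA_j$.

Points in different $A_j$ are at distance less than $2$. At thresholds in $[2,\sqrt{4+\delta^2})$, the complex is therefore constant and equal to the join of the complexes of the $A_j$. Each of the first two factors consists of two simplices connected by $M$ disjoint edges, so it is homotopy equivalent to a wedge of $M-1$ circles. The other factors are $0$-spheres. The join has $i$-th Betti number $(M-1)^2$. This proves (3) in all cases.

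We now build the measure. For large $j$, let $\delta_j=2^{-j}$ and $r_j=j^{-2}$. Since $\sum_jr_j<\infty$, we can choose disjoint balls $B(z_j,100r_j)\subset[0,1]^d$. Surround each point of $z_j+r_jP_{\delta_j}$ by a ball of radius $c\,r_j\delta_j^2$, with $c$ a small constant. Let $\mu_j$ be the average of the uniform laws on these small balls. Let $\mu$ be the mixture of the $\mu_j$ with weights proportional to $j^{-2}$.

Given $n$, choose $j\asymp\log n$ with $|P_{\delta_j}|\asymp n/\log^4n$. Each small ball of level $j$ has mass $\gtrsim(\log^2n)/n$. By a union bound and the Borel–Cantelli lemma, almost surely, for all large $n$, each of these balls contains a sample point.

The sample points of level $j$ are then within Hausdorff distance $c\,r_j\delta_j^2$ of $z_j+r_jP_{\delta_j}$. By stability, they have $N_{\delta_j}$ bars of length $\gtrsim r_j\delta_j^2$. These bars die by time $5r_j$, and all other sample points are more than $90r_j$ away. So they are also bars of $\mathcal X_n$. By (3),
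$$E^i_\alpha(\mathcal X_n)\gtrsim r_j^\alpha|P_{\delta_j}|\gtrsim n/(\log n)^{4+2\alpha}.\qquad∎$$

## 4 Discussion

The conjecture of Adams et al. is false as stated. For the Čech filtration, it nevertheless holds in full generality up to dimension four. In high dimension, a thin part of the measure can produce many short bars at a macroscopic radius, and these outweigh the bars at the sampling scale.

Several questions remain. We do not decide the conjecture in dimension five, where our results give the law for $20/13<\alpha<5$ and its failure in degree one for $\alpha\le1/2$. Our bounds leave a constant factor undetermined in the $\sqrt d$ term of the exponents. We do not decide whether the Edelsbrunner–Pach bars are as long as possible when $d<3(i+1)$. Finally, we have not treated the Vietoris–Rips filtration in degrees one and two.

## A Proofs of technical lemmas

### A.1 Proof of Lemma 1

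Fix $\kappa>1$ and $t>0$. Let $A_t=\{y\in\operatorname{conv}P:\psi(y)\le t\}$ and $U_t=\{F_\kappa\le t\}$, so that $A_t\subset U_t$. Put $H(z,s)=(1-s)z+s\eta_\kappa(z)$ for $s\in[0,1]$.

If $z\in U_t$, then $\eta_\kappa(z)\in A_t$, and
$$F_\kappa(H(z,s))\le\psi(\eta_\kappa(z))+\kappa(1-s)^2|z-\eta_\kappa(z)|^2\le t.$$
So $H$ deforms $U_t$ within itself into $A_t$.

If $z\in A_t$, the convex function $y\mapsto\psi(y)+\kappa|z-y|^2$ is at most $t$ at both $z$ and $\eta_\kappa(z)$. It is then at most $t$ on the segment between them, so $H(z,s)\in A_t$.

Thus $\eta_\kappa$ is a homotopy inverse of the inclusion $A_t\subset U_t$. These inclusions commute with increasing $t$. The persistence module of $F_\kappa$ is therefore isomorphic to that of $\psi$, for every $\kappa>1$.

Next, $F_1(z)=\min_\lambda\sum_p\lambda_p|p-z|^2=d_P(z)^2$, and $\psi$ vanishes on $P$. Hence
$$d_P^2\le F_\kappa\le\kappa\,d_P^2.$$
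On the logarithmic scale, the modules of $\psi$ and $d_P^2$ are thus $(\log\kappa)$-interleaved for every $\kappa>1$. Letting $\kappa\to1$ shows that their diagrams coincide. ∎

### A.2 Proof of Lemma 2

The value $F(z)$ is the minimum, over probability vectors $\lambda$, of the convex function
$$\sum_p\lambda_p|p|^2-|\bar\lambda|^2+2|z-\bar\lambda|^2.$$
With $x=2z-\bar\lambda$, its derivative in $\lambda_p$ is $|p-x|^2-|x|^2$. So $\lambda$ is a minimizer if and only if it is supported on $S(x)$. Every minimizer has $\bar\lambda=\eta(z)$, which proves the characterization of $(\xi(z),\eta(z))$.

For this pair $(x,y)$, we have $\psi(y)=d_P(x)^2-|x-y|^2$. This gives the formula for $F$. Since the minimizer is unique and continuous in $z$, the envelope theorem gives $\nabla F(z)=4(z-y)=2(x-y)$.

Let $(x',y')$ be the pair associated with $z'$. For $p\in S(x)$ and $p'\in S(x')$, adding $|x-p|^2\le|x-p'|^2$ and $|x'-p'|^2\le|x'-p|^2$ gives $\langle x-x',p-p'\rangle\ge0$. By averaging, $\langle x-x',y-y'\rangle\ge0$. Therefore both $|x-x'|$ and $|(x-x')-(y-y')|$ are at most
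$$|(x-x')+(y-y')|=2|z-z'|.\qquad∎$$

### A.3 Proof of Lemma 3

Use the Freudenthal triangulation of the grid $\delta\mathbb Z^d$. Each of its $d$-simplices lies in a grid cube and has an edge parallel to each coordinate axis. Perturb the values of $F$ at the vertices by less than $\delta^2/2$ to make them distinct, and let $\widehat F$ be their piecewise linear interpolant. Since $\nabla F$ is $4$-Lipschitz,
$$\|\widehat F-F\|_\infty\le2d\delta^2+\delta^2/2\le3d\delta^2.$$

Each bar in the statement has $b'^2-b^2\ge8d\delta^2$. By Lemma 1 and stability, it is matched to a bar of $\widehat F$ born at a vertex $v$ with $|F(v)-b^2|\le4d\delta^2$. In particular, $1/2\le F(v)\le5$. Links have bounded size, so each vertex creates $O(1)$ bars. It remains to show that no bar is born at $v$ when $|\nabla F(v)|>5d\delta$.

In that case, $|\partial_jF(v)|>5\sqrt d\,\delta$ for some $j$. On all cubes containing $v$, the derivative $\partial_jF$ then has a fixed sign and modulus greater than $\delta$. On each $d$-simplex containing $v$, the derivative $\partial_j\widehat F$ is a difference quotient along an edge parallel to the $j$-th axis. It therefore has the same strict sign.

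Consequently, replacing the $j$-th coordinate by $\widehat F$ defines a homeomorphism near $v$. It carries $\{\widehat F\le\widehat F(v)\}$ locally to a half-space with $v$ on its boundary. The local homology of this sublevel set at $v$ vanishes. Up to a shift of degree, this local homology is the reduced homology of the lower link. So no bar is born at $v$. ∎

### A.4 Proof of Lemma 4

Let $v\in V_\delta\cap Q$, and write $x=\xi(v)$ and $y=\eta(v)$. By Lemma 2,
$$|x-y|\le\tfrac52d\delta\le\tfrac18,\qquad\tfrac12\le d_P(x)^2\le6.$$
Hence $S(x)$ lies within distance $3$ of $Q$, and $1/2\le|p-y|\le3$ for $p\in S(x)$. Since $y\in\operatorname{conv}S(x)$, this forces $n_Q\ge2$. We may thus replace $n_Q-1$ by $n_Q$ in the claim.

**Packing.** By Carathéodory's theorem, write $y=\sum_{j=0}^d\lambda_jp_j$ as a convex combination of points $p_j\in S(x)$. Let $W$ be the $d\times(d+1)$ matrix with columns $\lambda_j(p_j-y)$. These columns sum to zero. Let $s_1\ge\dots\ge s_d$ be the singular values of $W$, and set $\sigma_j=\max(s_j,\delta)$. The column norms sum to a number in $[1/2,3]$, so $\sigma_1\asymp1$.

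For $u\in\mathbb R^{d+1}$ with $|u|\le1/2$,
$$y+Wu=\sum_j\lambda_j\Big(1+u_j-\sum_l\lambda_lu_l\Big)p_j\in\operatorname{conv}S(x).$$
Lemma 2 then gives $\xi(v+Wu/2)=x$. Writing $\mathbb B^k$ for the unit ball of $\mathbb R^k$, define
$$T_v=v+\tfrac14W\mathbb B^{d+1}+\delta\mathbb B^d.$$
Since $\xi$ is $2$-Lipschitz, every $z\in T_v$ satisfies $|\xi(z)-v|\lesssim\delta$. So each point of $\mathbb R^d$ belongs to $O(1)$ of the sets $T_v$.

The set $T_v$ contains an ellipsoid centered at $v$ with semi-axes $\sigma_j/4$. Thus, for every $\rho>0$,
$$\operatorname{vol}\big(T_v\cap B(v,\rho)\big)\gtrsim\prod_{j=1}^d\min(\rho,\sigma_j).\tag{4}$$
Taking $\rho=1$ proves $|V_\delta\cap Q|\lesssim\delta^{-(d-1)}$.

**Counting Delaunay faces.** The circumcenter of a nonempty subset of $S(x)$ is the projection of $x$ onto its affine hull, and depends only on that subset. Since $|x-y|\lesssim\delta$, the vertex $v$ is within $O(\delta)$ of the circumcenter of $S(x)$.

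Lift the $n_Q$ points near $Q$ by $p\mapsto(p,|p|^2)$. Then $S(x)$ becomes the vertex set of a face of their convex hull in $\mathbb R^{d+1}$. By the upper bound theorem (McMullen, 1970), this polytope has $O(n_Q^{\lceil d/2\rceil})$ faces. Hence $|V_\delta\cap Q|\lesssim n_Q^{\lceil d/2\rceil}$. A weighted geometric mean with the packing bound gives
$$|V_\delta\cap Q|\lesssim n_Q\,\delta^{-(d-1)(1-1/\lceil d/2\rceil)}.\tag{5}$$

**Locating $v$ with fewer points.** We claim that, for $2\le k\le d$, the vertex $v$ is within $O(\sigma_k)$ of the circumcenter of at most $k$ points of $S(x)$.

Let $\pi$ be the projection onto the span of the first $k-1$ left singular vectors of $W$. The polytope
$$\Big\{\nu\in\mathbb R_+^{d+1}:\ \sum_j\nu_j=1,\ \pi W\nu=0\Big\}$$
contains the uniform vector. It therefore has a vertex $\nu$ with $\ell:=\sum_j\nu_j\lambda_j\ge1/(d+1)$. There are at most $k$ independent equality constraints, so $\nu$ has at most $k$ nonzero coordinates.

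We have $|W\nu|=|(I-\pi)W\nu|\le s_k$. The point $y'=\ell^{-1}\sum_j\nu_j\lambda_jp_j$ thus satisfies $|y'-y|\le(d+1)s_k$. So $x$ is within $O(\sigma_k)$ of the affine hull of $\{p_j:\nu_j>0\}$, which proves the claim.

**Combining the scales.** Divide $V_\delta\cap Q$ into $O(\log^d(1/\delta))$ classes, in each of which every $\sigma_j$ is constant up to a factor $2$. Consider a class with $N$ members, and let $\sigma_1\ge\dots\ge\sigma_d$ be the values for one of them. Put
$$R_k=\prod_{j>k}\frac{\sigma_k}{\sigma_j}\ge1,\qquad R_d=1.$$
By (4) and bounded overlap, a ball of radius $O(\sigma_k)$ contains $O(R_k)$ members. Since $\sigma_1\asymp1$, this and the claim give
$$N\lesssim R_1,\qquad N\lesssim n_Q^kR_k\quad(2\le k\le d).$$

The identity $R_{k-1}/R_k=(\sigma_{k-1}/\sigma_k)^{d-k+1}$ yields
$$\frac{\sigma_1}{\sigma_d}=R_1^{1/(d-1)}\prod_{k=2}^{d-1}R_k^{1/((d-k)(d-k+1))}.$$
Write $m=d-1$ and $K=K_d$, and raise this to the power $m^2$. Using $\sigma_d\ge\delta$ and $K(K+1)/2\le m$, we get
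$$\delta^{-m^2}\gtrsim R_1^m\prod_{k=2}^{K+1}R_k\gtrsim N^{m+K}\,n_Q^{-K-K(K+1)/2}\ge(N/n_Q)^{m+K}.$$
So $N\lesssim n_Q\,\delta^{-m^2/(m+K)}$. Sum over the classes, and take the better of the resulting bound and (5). The logarithms are absorbed because $\gamma>\overline\gamma_d$. ∎

### A.5 Proof of Lemma 5

First consider bars with $b'<2b$. Group them according to the powers of two $r$ and $\varepsilon\le1$ for which $r\le b<2r$ and $\varepsilon r\le b'-b<2\varepsilon r$. A nonempty group has $r\lesssim M^{1/d}$. In (1), only $O(Mr^{-d})$ cubes then have $n_Q>0$, and $\sum_Qn_Q\lesssim M$. For any $\tau\in[0,1]$, the contribution of the group is thus at most a constant times
$$M(\varepsilon r)^\alpha\min\{r^{-d}\varepsilon^{-(d-1)/2},\ \varepsilon^{-\gamma}\}\le M\,r^{\alpha-\tau d}\,\varepsilon^{\alpha-\tau(d-1)/2-(1-\tau)\gamma}.$$

At $\tau=\alpha/d$, the exponent of $r$ is zero and that of $\varepsilon$ is $\alpha(d+1+2\gamma)/(2d)-\gamma$. Since $\alpha>\alpha_d$, the latter is positive for $\gamma$ close enough to $\overline\gamma_d$.

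Take $\tau$ slightly above $\alpha/d$ when $r\ge1$, and slightly below when $r<1$. The resulting bounds, divided by $M$, are summable over all groups and do not depend on $P$. Each fixed group lies in $D_T$ for large $T$. So these bars contribute $o(1)M$ outside $D_T$, uniformly in $P$.

Now consider bars with $b'\ge2b$. There are $O(M)$ of them by Theorem 1, so those shorter than $1/T$ contribute $O(MT^{-\alpha})$.

For $\ell\le\operatorname{diam}P$, a maximal $(\ell/10)$-separated subset of $P$ has $O(M\ell^{-d})$ points. Stability matches each bar with $b'\ge2b$ and length at least $\ell$ to a bar of this subset with death-to-birth ratio at least $3/2$. By Theorem 1, there are $O(M\ell^{-d})$ such bars. The bars with $b'>T$ have length greater than $T/2$, and a dyadic sum bounds their contribution by $O(MT^{\alpha-d})$. ∎

### A.6 Proof of Lemma 6

**Rounding.** Let $P^h\subset h\mathbb Z^d$ be the set obtained by rounding down all coordinates of the points of $P$. Bars in $D_T$ have ratio at least $1+T^{-2}$. By Theorem 1, both $P$ and $P^h$ have at most $C_T|P|$ such bars. Stability then gives
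$$|\Phi(P)-\Phi(P^h)|\le C_\varphi\,h\,|P|.\tag{6}$$

**Bounded differences.** For finite sets $A,A'\subset h\mathbb Z^d$, we have
$$|\Phi(A)-\Phi(A')|\le C_{\varphi,h}\,|A\triangle A'|.\tag{7}$$
Indeed, only finitely many radii at most $T$ occur for subsets of the lattice. So $\Phi$ is a fixed finite linear combination of persistent Betti numbers $\dim Z_s-\dim(Z_s\cap B_t)$ with $s\le t\le T$. Here $Z_s$ and $B_t$ are the spaces of cycles and boundaries of degree $i$ at radii $s$ and $t$.

Adding a lattice point adds a bounded number of simplices of radius at most $T$. It therefore changes each of these dimensions by a bounded amount, as in Hiraoka, Shirai and Trinh (2018, Lemma 2.11). This proves (7).

Let $Y_n=(n^{1/d}\mathcal X_n)^h$. Changing one sample point changes at most two elements of $Y_n$. McDiarmid's inequality and the Borel–Cantelli lemma show that $n^{-1}(\Phi(Y_n)-\mathbb E\Phi(Y_n))\to0$ almost surely.

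**The mean.** Tile $\mathbb R^d$ by half-open lattice cubes $R$ of side $L\in h\mathbb N$, which we call blocks. After deleting the lattice points within $2T$ of a block boundary, $\Phi$ is additive over blocks. By (7), for large $n$,
$$\Big|\Phi(Y_n)-\sum_R\Phi(Y_n\cap R)\Big|\le C'_{\varphi,h}\,wn/L.\tag{8}$$
If $R_n(x)$ is the block containing $n^{1/d}x$, then
$$n^{-1}\sum_R\mathbb E\Phi(Y_n\cap R)=\int L^{-d}\,\mathbb E\Phi(Y_n\cap R_n(x))\,dx.$$

By the Lebesgue differentiation theorem for measures, for almost every $x$, each of the $(L/h)^d$ lattice cells $J$ of $R_n(x)$ satisfies $n\mu(n^{-1/d}J)\to h^dg(x)$. Any $k$ prescribed cells are thus all empty with probability tending to $e^{-kh^dg(x)}$. So the occupancies converge in law to independent Bernoulli variables of parameter $1-e^{-h^dg(x)}$.

Let $\Lambda(u)$ be $L^{-d}$ times the mean of $\Phi$ for such a pattern on one block, with parameter $1-e^{-h^du}$. This function is bounded and continuous, and $\Lambda(0)=0$. The integrands above are uniformly bounded and supported in a fixed bounded set, so the integrals converge to $\int\Lambda(g)$. Choose $h$ small in (6), and then $L$ large in (8). ∎

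### A.7 Proof of Lemma 7

Let $\sigma\subset A$ and $\tau\subset B$ be nonempty. By orthogonality,
$$\operatorname{dist}\big(0,\operatorname{conv}(\sigma\cup\tau)\big)^2=\min_{0\le u\le1}\Big(\frac{u^2}{\chi(\sigma)}+\frac{(1-u)^2}{\chi(\tau)}\Big)=\frac1{\chi(\sigma)+\chi(\tau)}.$$
With the convention $\chi(\emptyset)=0$, we always have $\chi(\sigma\cup\tau)=\chi(\sigma)+\chi(\tau)$. Grade augmented chain complexes by cardinality. The filtered complex of $A\cup B$ is then the tensor product of those of $A$ and $B$.

What remains is the persistent Künneth formula (Polterovich, Shelukhin and Stojisavljević, 2017), whose computation we recall. The two bars correspond to filtered direct summands with generators $\partial u'=u$ and $\partial v'=v$.

In their tensor product, the cycle $u\otimes v$ has simplicial degree $p+q+1$. It appears at $s+t$ and becomes a boundary at $\min(s'+t,s+t')=s+t+\ell$. The cycle $\partial(u'\otimes v')$ has degree $p+q+2$. It appears at $\max(s'+t,s+t')=s'+t'-\ell$ and becomes a boundary at $s'+t'$. Distinct pairs of bars give distinct summands. ∎

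### A.8 Proof of Lemma 8

Let $P=A\cup B\cup\{o\}$. We find one peak of $d_P$ for each pair of sites $(u_1^*,u_2^*)$.

**The regions.** Let $\Sigma_1\subset S^2$ and $\Sigma_2\subset S^{d-4}$ be the full-dimensional spherical simplices spanned by the points around these sites. For $u_j\in\Sigma_j$, put $q_1=d_A(u_1)^2/2$ and $q_2=d_B(u_2)^2/2$.

Every point of a Euclidean simplex is within the smallest enclosing radius of some vertex. Radial projection onto the sphere moves the points of our simplices by $O(\delta^2)$. Hence, with $\theta=\max(\theta_1,\theta_{d-5})<1$ and up to errors $O(\delta^3)$,
$$q_j\le\delta^2/2\ \text{ on }\Sigma_j,\qquad q_j\le\theta^2\delta^2/2\ \text{ on }\partial\Sigma_j,\qquad q_j=\delta^2/2\ \text{ at }u_j^*.$$

Define
$$U=\big\{(\tfrac12-t_1)u_1+(\tfrac12-t_2)u_2:\ u_j\in\Sigma_j,\ 0\le t_1+t_2\le3\delta,\ |t_1-t_2|\le\delta\big\}.$$
The $M^2$ sets $U$ are disjoint compact $d$-cells. Put $c=\langle u_1^*,e_1\rangle+\langle u_2^*,e_2\rangle\in[1,2]$. For $x\in U$, direct expansion gives
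$$\begin{aligned}
d_A(x)^2&=\tfrac12+(t_1-t_2)+t_1^2+t_2^2+q_1+O(\delta^3),\\
d_B(x)^2&=\tfrac12-(t_1-t_2)+t_1^2+t_2^2+q_2+O(\delta^3),\\
|x-o|^2&=\tfrac12-(t_1+t_2)+c\delta+O(\delta^2).
\end{aligned}$$

**The peak.** Take $u_j=u_j^*$ and $t_1=t_2=(c\delta-C\delta^2)/2$, with $C$ a large constant. The third distance is then the largest, and
$$d_P(x)^2=\tfrac12+\tfrac12(c^2+1)\delta^2+O(\delta^3).$$

On the other hand, let $x\in\partial U$ satisfy $d_P(x)^2\ge1/2$. The expansions force $|t_1-t_2|=O(\delta^2)$ and $t_1+t_2\le c\delta+O(\delta^2)$. Since $x$ is a boundary point, either $t_1+t_2=0$ or some $u_j\in\partial\Sigma_j$. Averaging the first two expansions gives
$$d_P(x)^2\le\tfrac12+\tfrac12(t_1+t_2)^2+\tfrac12(q_1+q_2)+O(\delta^3).$$
In both cases, this is below the preceding value by at least $(1-\theta^2)\delta^2/4-O(\delta^3)$. Therefore
$$\max_Ud_P\ge\max_{\partial U}d_P+\ell\qquad\text{for some }\ell\asymp\delta^2.$$

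**From peaks to bars.** By Alexander duality, $H_{d-1}(\{d_P\le s\})$ is the space of locally constant functions on $\{d_P>s\}$ that vanish on the unbounded component. The persistence maps are restrictions.

Group the sets $U$ by the value $t=\max_Ud_P$. For $t-\ell\le s<t$, the indicators of the sets $U\cap\{d_P>s\}$ in one group are linearly independent functions of this kind. They all vanish at $s=t$. So the number of bars born by $t-\ell$ and dying exactly at $t$ is at least the size of the group. Summing over the groups gives $M^2$ bars of length at least $\ell$. ∎
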